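\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{answer}[thm]{Answer}
\newcommand{\wt}{\widetilde}

\title[A short proof of the stability of Voronoi diagrams]{A short proof of the geometric stability of Voronoi diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Voronoi diagram assigns to each member of a family of sets, called sites, the cell of all points to which no other site is nearer. In 2011 Reem proved that, in a uniformly convex normed space and under separation and boundedness assumptions, a small Hausdorff perturbation of the sites causes a small Hausdorff perturbation of the cells. The dimension and the number of sites may be infinite. We prove this theorem in about a page, using only the triangle inequality and the definition of uniform convexity. The proof does not need nearest points to exist. It also gives a linear bound with no condition on the position of the sites relative to the boundary, where the original general bound was quadratic.
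\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Given a set $X$ with a distance and a family $(P_k)_{k\in K}$ of subsets called sites, the Voronoi cell of $P_k$ consists of the points of $X$ which are at least as close to $P_k$ as to every other site. Sites are rarely known exactly, so one would like the cells to depend continuously on them. Groemer \cite{Groemer} proved a result of this kind for Euclidean lattices. The general theorem is due to Reem \cite[Theorem 5.1]{Reem}. It covers any number of positively separated sites of general shape in a uniformly convex space, and it comes with explicit bounds. Kopeck\'a, Reem and Reich \cite{KRR} used this stability to prove the existence of zone diagrams.

The proof in \cite[Section 8]{Reem} has several stages. The cells are represented as unions of segments, and the lengths of these segments are bounded. An estimate along each segment is derived from Clarkson's strong triangle inequality \cite[Theorem 3]{Clarkson}. The hypotheses are then transferred to the perturbed sites, and segments of one diagram are compared with segments of the other. A second version of this comparison gives a better bound for sites which stay away from the boundary of $X$. This suggests the following question.

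\begin{question}\label{ques:main}
Can the stability theorem, including its explicit bounds, be obtained directly from the definition of uniform convexity?
\end{question}

To our knowledge, the original argument has remained the only proof of the full theorem, although there are related results. Reem \cite{ReemNUC} treated certain finite dimensional norms which are not uniformly convex, using compactness and without explicit bounds. Ponce and Santib\'a\~nez \cite{PS} proved a continuity theorem for the equidistant set of two disjoint compact sets in Euclidean space. The closest in technique is \cite{ReemTop}, where it is shown that in a uniformly convex space the cell of a positively separated site is the closure of the set of points strictly nearer to that site.

\subsection{Contribution of this paper}
We answer Question \ref{ques:main} affirmatively. We place the original cell and the perturbed cell between two superlevel sets of one function, which involves only the original sites. A single short lemma shows that these two sets are close. We need no representation of the cells, no comparison of segments and no geometric information about the perturbed sites, and no outside result is invoked. The theorem obtained has fewer hypotheses than the original and improves both of its bounds. The ideas taken from earlier work are identified in Section \ref{sec:Main}.

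\subsection{The structure of the paper}
Section \ref{sec:Def} fixes the notation. Sections \ref{sec:Question} and \ref{sec:Relevance} describe the result informally, and Section \ref{sec:Main} states it. Section \ref{sec:Counter} shows a limit on how far the bound can be improved, and Section \ref{sec:End} records two byproducts. The complete proof is in the appendix (Section \ref{sec:Proof}).

\section{Notation and basic definitions}\label{sec:Def}
We keep the notation of \cite{Reem}. Throughout, $(\wt X,|\cdot|)$ is a nonzero real or complex normed space and $X\subseteq\wt X$ is nonempty and convex. For nonempty sets $S,S'$ we write $d(x,S)=\inf_{z\in S}|x-z|$ and $d(S,S')=\inf_{z\in S}d(z,S')$.

\begin{defin}
Let $(P_k)_{k\in K}$ be a tuple of nonempty subsets of $X$, where $K$ has at least two elements. Put $A_k=\bigcup_{j\neq k}P_j$. The Voronoi cell of the site $P_k$ is
\[
R_k=\{x\in X: d(x,P_k)\leq d(x,A_k)\}.
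\]
For a second tuple $(P'_k)_{k\in K}$, the sets $A'_k$ and $R'_k$ are defined in the same way.
\end{defin}

\begin{defin}
The modulus of convexity of $\wt X$ is
\[
\delta(\tau)=\inf\{1-|u+v|/2:\ |u|=|v|=1,\ |u-v|\geq\tau\},\qquad \tau\in(0,2].
\]
The space is uniformly convex if $\delta(\tau)>0$ for all $\tau\in(0,2]$.
\end{defin}
Clearly $\delta$ is nondecreasing and takes its values in $[0,1]$.

\begin{defin}
The Hausdorff distance between nonempty sets $S$ and $S'$ is
\[
D(S,S')=\max\Big\{\sup_{z\in S}d(z,S'),\ \sup_{z'\in S'}d(z',S)\Big\}.
\]
\end{defin}
For every $x$ and every $z\in S$ we have $d(x,S')\leq|x-z|+D(S,S')$. Taking the infimum over $z$, and then exchanging $S$ and $S'$, gives
\begin{equation}\label{eq:Lip}
|d(x,S)-d(x,S')|\leq D(S,S').
\end{equation}

\section{The stability question and an informal answer}\label{sec:Question}
In this notation, the problem solved by the stability theorem is as follows.

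\begin{question}
Given $\epsilon>0$, for which $\Delta>0$ does the condition $D(P_k,P'_k)<\Delta$ for all $k$ guarantee that $D(R_k,R'_k)<\epsilon$ for all $k$?
\end{question}

\begin{answer}
Suppose that the space is uniformly convex, that distinct sites are at least $\eta$ apart, and that every point of $X$ is within distance $\rho$ of every $A_k$. Then, for small $\epsilon$, one can take $\Delta$ proportional to $\epsilon$. The factor depends only on $\eta/\rho$ and on the modulus of convexity.
\end{answer}

\section{The relevance of the main result}\label{sec:Relevance}
Many applications of stability are described in \cite[Section 4]{Reem}. We mention only two situations in which the present version gives more.

First, the linear bound in \cite{Reem} requires the sites to have positive distance from the relative boundary of $X$. This excludes an obstacle which touches a wall. It also excludes every configuration in an infinite dimensional compact convex set, a setting considered in \cite{KRR}, because such a set has empty relative interior.

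Second, \cite{Reem} assumes that the distance to each site is attained. In infinite dimensions this can fail for closed sites. For example, the subset $\{(1+1/n)e_n: n\geq1\}$ of $\ell_2$ has no point nearest to the origin.

\section{The main result and the ideas behind its proof}\label{sec:Main}

\begin{thm}\label{thm:main}
Let $X$ be a convex subset of a uniformly convex normed space, and let $(P_k)_{k\in K}$ and $(P'_k)_{k\in K}$ be tuples of nonempty subsets of $X$. Assume that
\begin{equation}\label{eq:eta}
\eta:=\inf\{d(P_k,P_j): j,k\in K,\ j\neq k\}>0,
\end{equation}
and that for some $\rho\in(0,\infty)$,
\begin{equation}\label{eq:rho}
d(x,A_k)<\rho\qquad\text{for all } x\in X \text{ and } k\in K.
\end{equation}
If $0<\Delta<\eta/2$ and $D(P_k,P'_k)<\Delta$ for all $k\in K$, then
\begin{equation}\label{eq:bound}
D(R_k,R'_k)\leq 2\Delta\Big/\delta\Big(\frac{\eta-2\Delta}{\rho+2\Delta}\Big)\qquad\text{for all } k\in K.
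\end{equation}
In particular, given $\epsilon\in(0,\eta/2]$, the choice
\begin{equation}\label{eq:Delta}
\Delta=\frac{\epsilon}{3}\,\delta\Big(\frac{\eta}{2\rho}\Big)
\end{equation}
ensures that $D(R_k,R'_k)<\epsilon$ for all $k\in K$.
\end{thm}

\begin{remark}\label{rem:rho}
Condition \eqref{eq:rho} is the assumption of \cite{Reem} that each open ball of radius $\rho$ centered in $X$ meets each $A_k$. Applied to a point $x\in P_k$, it gives $\eta<\rho$. Hence the arguments of $\delta$ in \eqref{eq:bound} and \eqref{eq:Delta} lie in $(0,1)$.
\end{remark}

\begin{remark}
Theorem 5.1 of \cite{Reem} assumes in addition that $X$ is closed, that the distances to all $P_k$ and $P'_k$ are attained, and that $\epsilon<\eta/6$. The value of $\Delta$ given in \cite[Remark 5.3]{Reem} is
\[
\frac{\epsilon}{\rho+5\eta/12}\cdot\Delta_0,\qquad\text{where}\quad
\Delta_0=\frac{\epsilon}{16}\,\delta\Big(\frac{\eta}{12\rho+5\eta}\Big).
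\]
The value given there for sites away from the boundary is at most $\Delta_0$. Since $\epsilon<\rho$ and $\delta$ is nondecreasing, both values are smaller than \eqref{eq:Delta}. Thus Theorem \ref{thm:main} contains the original theorem together with both of its explicit bounds.
\end{remark}

\begin{remark}\label{rem:Hilbert}
In an inner product space the parallelogram law gives $\delta(\tau)\geq\tau^2/8$. For $\Delta\leq\eta/6$, the bound \eqref{eq:bound} then yields $D(R_k,R'_k)\leq64(\rho/\eta)^2\Delta$.
\end{remark}

To explain the proof, consider the margin $g(x)=d(x,A_k)-d(x,P_k)$ by which a point $x$ prefers the site $P_k$. Perturbing the sites changes this margin by less than $2\Delta$. So both $R_k$ and $R'_k$ contain $\{g\geq2\Delta\}$ and are contained in $\{g>-2\Delta\}$. The next lemma says that every point of the larger set is close to the smaller one.

\begin{lem}\label{lem:margin}
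Let $X$ be a convex subset of a uniformly convex normed space, let $0<\gamma<\eta<\rho$, and let $P,A\subseteq X$ be nonempty sets with $d(P,A)\geq\eta$. Put
\[
g(x)=d(x,A)-d(x,P),\qquad \tau=\frac{\eta-\gamma}{\rho+\gamma},\qquad t=\frac{\gamma}{\delta(\tau)}.
\]
If $y\in X$ satisfies $g(y)>-\gamma$ and $d(y,A)<\rho$, then there is $x\in X$ with $|x-y|\leq t$ and $g(x)\geq\gamma$.
\end{lem}

The point $x$ is found by moving $y$ towards an almost nearest point of $P$. This move is classical in the theory of nearest points (see Stechkin \cite{Stechkin}), and it also underlies \cite[Lemma 5.5]{Reem}. The two inequalities in our proof of the lemma have precedents as well. Inequality \eqref{eq:first} is essentially Clarkson's inequality \cite[Theorem 3]{Clarkson} with only one correction term, a form which takes one line to prove; see \cite{Maligranda} for related refinements. The decomposition in \eqref{eq:second} appears in the proof of \cite[Theorem 3.3]{ReemTop}, where it is combined with Clarkson's inequality and almost nearest points to study points with $g(y)=0$.

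The simplification comes from two changes. The first is that $y$ may lie slightly outside the cell. One lemma about the original sites therefore handles the points of both $R_k$ and $R'_k$, and the same slack makes nearest points unnecessary. The second is that $x$ is not moved again, since it already belongs to both cells. In \cite{Reem} it is transported to a segment issuing from the perturbed site, and that step is the source of the quadratic bound and of the boundary condition.

\section{Counterexamples}\label{sec:Counter}
Examples in \cite[Section 6]{Reem} show that none of \eqref{eq:eta}, \eqref{eq:rho} and uniform convexity can simply be omitted. The following example, which is not needed for the proof, shows that a perturbation of the size of the modulus of convexity can move a cell by a fixed amount.

\begin{expl}\label{ex:sharp}
Let $\wt X$ be any normed space, let $\tau\in(0,2]$, and suppose that $\delta(\tau)<\sigma\leq\tau/8$. Choose unit vectors $u,v$ with $|u-v|\geq\tau$ whose midpoint $w$ satisfies $|w|>1-\sigma\geq3/4$. Let $X$ be the triangle with vertices $0,u,w$, and let
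\[
P_1=\{(1-\sigma)u\},\quad P_2=\{w\},\qquad P'_1=\{u\},\quad P'_2=\{(1-\sigma)w\}.
\]
Each site moves by at most $\sigma$, and $\eta\geq\tau/2-\sigma\geq3\tau/8$. Since $X$ has diameter $1$, condition \eqref{eq:rho} holds with $\rho=2$. We claim that $D(R_1,R'_1)\geq3/16$.

Write a point of $X$ as $x=\alpha u+\beta w$ with $\alpha,\beta\geq0$. If $\alpha+\beta<3/8$, then $c:=(1-\sigma-\beta)/2\geq\alpha$, and
\[
|(1-\sigma)w-x|=|(c-\alpha)u+cv|\leq1-\sigma-\alpha-\beta<1-|x|\leq|u-x|,
\]
so $x\notin R'_1$. Hence every $x\in R'_1$ has $\alpha+\beta\geq3/8$, and therefore
\[
|x|=|(2\alpha+\beta)w-\alpha v|\geq\tfrac34(2\alpha+\beta)-\alpha\geq\tfrac12(\alpha+\beta)\geq\tfrac3{16}.
\]
Since $0\in R_1$, the claim follows.
\end{expl}

If $\wt X$ is not uniformly convex, then $\sigma$ can be arbitrarily small for some fixed $\tau$. So in such a space no choice of $\Delta$ depending only on $\epsilon$, $\rho$ and a lower bound for $\eta$ works for all $X$ and all sites. In the Euclidean plane one can take $\sigma=\tau^2/4$ for any $\tau<1/4$. Then $D(R_1,R'_1)\geq\frac1{40}(\rho/\eta)^2\sigma$, so the factor $(\rho/\eta)^2$ in Remark \ref{rem:Hilbert} has the correct order.

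\section{Concluding remarks}\label{sec:End}
First, the perturbed sites enter the proof only through their margin function. Thus \eqref{eq:bound} holds with $R'_k$ replaced by any set lying between $\{g\geq2\Delta\}$ and $\{g>-2\Delta\}$. This covers, for instance, the cells obtained by giving the original sites additive weights of absolute value less than $\Delta$.

Second, Lemma \ref{lem:margin} uses $\rho$ only at the point $y$. Fixing $y$ with $g(y)\geq0$, choosing $\rho$ large and letting $\gamma\to0$, we see that $\{g\geq0\}$ is the closure in $X$ of $\{g>0\}$ whenever $d(P,A)>0$. This recovers the result of \cite{ReemTop} mentioned in the introduction.

\section{Appendix: proof of the main theorem}\label{sec:Proof}

\begin{proof}[Proof of Lemma \ref{lem:margin}]
After a translation we may assume that $y=0$. Since $g(0)>-\gamma$, there is $p\in P$ with
\begin{equation}\label{eq:p}
r:=|p|<d(0,A)+\gamma<\rho+\gamma.
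\end{equation}
If $r\leq t$, take $x=p$, for which $g(x)=d(p,A)\geq\eta>\gamma$. Otherwise write $p=ru$ with $|u|=1$ and take $x=tu$. This point has norm $t$ and lies on the segment from $0$ to $p$, so $x\in X$ and $|p-x|=r-t$. Since $d(x,P)\leq|p-x|$, it suffices to show that $|a-x|-|p-x|\geq\gamma$ for every $a\in A$.

Write $a=sv$ with $s=|a|$ and $|v|=1$ (any unit vector will do if $a=0$). By \eqref{eq:p} we have $s-r>-\gamma$. The identity $a-x=(s+t)v-t(u+v)$ gives $|a-x|\geq s+t-t|u+v|$, that is,
\begin{equation}\label{eq:first}
|a-x|-|p-x|\geq(s-r)+t\,(2-|u+v|).
\end{equation}
If $s-r\geq\gamma$, we are done because $|u+v|\leq2$. Otherwise $|s-r|<\gamma$, and
\begin{equation}\label{eq:second}
\eta\leq|a-p|=|(s-r)v+r(v-u)|\leq\gamma+(\rho+\gamma)|u-v|.
\end{equation}
Hence $|u-v|\geq\tau$, and so $2-|u+v|\geq2\delta(\tau)$. The right-hand side of \eqref{eq:first} is then at least $-\gamma+2t\delta(\tau)=\gamma$.
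\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $k\in K$, and for $x\in X$ put
\[
g(x)=d(x,A_k)-d(x,P_k),\qquad g'(x)=d(x,A'_k)-d(x,P'_k).
\]
Then $R_k=\{g\geq0\}$ and $R'_k=\{g'\geq0\}$. Each point of $A_k$ lies in some $P_j$ with $j\neq k$, so its distance to $P'_j\subseteq A'_k$ is less than $\Delta$. The same holds with the tuples exchanged, and thus $D(A_k,A'_k)\leq\Delta$. Since also $D(P_k,P'_k)<\Delta$, inequality \eqref{eq:Lip} gives
\begin{equation}\label{eq:close}
|g(x)-g'(x)|<2\Delta\qquad\text{for all }x\in X.
\end{equation}

Let $y\in R_k\cup R'_k$. Then $g(y)>-2\Delta$ by \eqref{eq:close}. By \eqref{eq:eta}, \eqref{eq:rho} and Remark \ref{rem:rho}, Lemma \ref{lem:margin} applies with $P=P_k$, $A=A_k$ and $\gamma=2\Delta$. It gives $x\in X$ with $g(x)\geq2\Delta$ and $|x-y|\leq t$, where $t$ is the right-hand side of \eqref{eq:bound}. By \eqref{eq:close} again, $x\in R_k\cap R'_k$. So every point of either cell is within distance $t$ of the other cell, which proves \eqref{eq:bound}.

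Finally, let $\epsilon\in(0,\eta/2]$ and define $\Delta$ by \eqref{eq:Delta}. Then $0<2\Delta\leq\eta/3<\rho/3$, so $(\eta-2\Delta)/(\rho+2\Delta)\geq\eta/(2\rho)$. As $\delta$ is nondecreasing, \eqref{eq:bound} gives $D(R_k,R'_k)\leq2\epsilon/3<\epsilon$.
\end{proof}

\end{document}
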